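\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm,enumitem,hyperref}
\setlist{nosep}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\MOV}{\mathsf{MOV}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\low}{\mathsf{low}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\title{Optimal winner prediction in district-based elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider elections in which $N$ voters are split into districts, each district chooses one of $m$ candidates by plurality, and the candidate with the most districts wins. The task is to name the winner, with error probability $\delta$, after querying few votes. For elections with margin of victory at least $\epsilon N$, where $\epsilon$ is unknown, De, Kar and Sanyal (2026) achieved $\widetilde O(\frac1{\epsilon^2}\log\frac m\delta\log\frac1\delta)$ queries and asked whether the dependence on $m$ is necessary.

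We show that it is not, and we determine the query complexity up to an absolute constant. For any number of candidates and any district populations, $O(\frac1{\epsilon^2}(\log\frac1\delta+\log\log\frac1\epsilon))$ queries suffice. If $\epsilon$ is known, $O(\frac1{\epsilon^2}\log\frac1\delta)$ queries suffice. Both bounds are already necessary for two candidates and one district. Our algorithm also estimates the margin of victory within a constant factor.
\end{abstract}

{\small\noindent\textbf{Keywords and phrases} Query algorithms, Sampling, District-based elections, Winner prediction, Margin of victory, Unbiased estimation}

\section{Introduction}
A district-based election $E$ has $N$ voters, split into a set $\DD$ of $k$ non-empty districts, and a set $\CC$ of $m\ge2$ candidates. Every voter casts one vote. A district goes to a candidate with the most votes in it, and ties are resolved by a known rule that depends only on the votes of that district. The candidate $W$ who takes the most districts wins $E$. We assume that nobody else takes as many. The \emph{margin of victory} $\MOV(E)$ is the least number of votes whose alteration leaves some other candidate with at least as many districts as $W$.

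In the problem $\delta$-\textsc{Winner Prediction}, a randomised algorithm is told the candidates and the population $n_d$ of each district $d$. It may adaptively query individual votes, and it must output $W$ with probability at least $1-\delta$. It is not told $\MOV(E)$, but its number of queries is measured in terms of $\MOV(E)$.

\subsection{Motivation}
A pollster in a district-based system has to decide how many districts to visit and how many voters to interview in each. The right choice depends on the election. The winner may lead narrowly in many decisive districts, or comfortably in a few, and the answer may differ from one rival to the next. It is natural to ask how much this costs compared with an ordinary poll of a single district. In the language of query complexity, the question is whether composing plurality with itself makes it harder to evaluate on inputs that are far from changing its value. We show that the loss is only a constant factor.

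\subsection{Previous work}
For a single district, Bhattacharyya and Dey~\cite{BD21} showed that $\Theta(\frac1{\epsilon^2}\log\frac1\delta)$ queries are necessary and sufficient when $N$ is large and the margin is known to be at least $\epsilon N$. Dey, Kar and Sanyal~\cite{KDS23} introduced the district-based problem. They used $O(\frac1{\epsilon^4}\log\frac1\epsilon\log\frac1\delta)$ queries for known $\epsilon$. For unknown $\epsilon$ and two candidates they used $\widetilde O(\frac1{\epsilon^6}\log^2\frac1\delta)$ queries.\footnote{Here $\widetilde O$ hides factors polylogarithmic in $1/\epsilon$ and in $\log(1/\delta)$. Logarithms are to base $2$, except for $\ln$.} The best bound that we are aware of is the following.

\begin{theorem}[De, Kar and Sanyal~\cite{DKS26}]\label{thm:old}
There is an algorithm which, whenever $\MOV(E)\ge\epsilon N$, with probability at least $1-\delta$ outputs $W$ after $\widetilde O(\frac1{\epsilon^2}\log\frac m\delta\log\frac1\delta)$ queries.
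\end{theorem}

They ask whether the factor $\log m$ can be removed, and whether the margin of victory can be estimated.

Two related problems have been studied for populations of biased coins. Lee and Valiant~\cite{LV21} estimate the fraction of coins biased towards heads with an optimal number of flips, assuming that no coin is nearly fair. Their estimators avoid a logarithmic loss similar to one that we face. Wang et al.~\cite{WBHJT22} estimate the median of the arm means of an infinite-armed bandit under regularity assumptions. Neither kind of assumption is available in an election.

\subsection{Our result}
\begin{theorem}\label{thm:main}
Let $\delta\in(0,1/2]$, and let the number of candidates and the district populations be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item There is an algorithm such that, for every $\epsilon\in(0,1]$ and every election with $\MOV(E)\ge\epsilon N$, with probability at least $1-\delta$ it outputs $W$ and a constant-factor approximation of $\MOV(E)$ after
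\[O\Big(\frac1{\epsilon^2}\Big(\log\frac1\delta+\log\log\frac4\epsilon\Big)\Big)\]
queries. The algorithm is not given $\epsilon$.
\item If $\epsilon$ is given, then $O(\frac1{\epsilon^2}\log\frac1\delta)$ queries in the worst case suffice to output $W$ with probability at least $1-\delta$.
\end{enumerate}
All implied constants are absolute.
\end{theorem}

Compared with Theorem~\ref{thm:old}, this removes the dependence on $m$, one factor $\log\frac1\delta$, and all the hidden polylogarithmic factors. Only an additive $\log\log\frac1\epsilon$ remains. Part (ii) matches the lower bound of~\cite{BD21}, and part (i) matches the following one.

\begin{theorem}\label{thm:lower}
Let $\delta\le1/100$. Suppose that, for all $N$ and $\epsilon$, on every election with one district, two candidates and $\MOV(E)\ge\epsilon N$, an algorithm that is not given $\epsilon$ outputs $W$ within $Q(\epsilon)$ queries with probability at least $1-\delta$. Then $Q(\epsilon)=\Omega(\frac1{\epsilon^2}(\log\frac1\delta+\log\log\frac1\epsilon))$ along a sequence of values $\epsilon\to0$.
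\end{theorem}

Theorem~\ref{thm:lower} is not new in substance. It is the finite-population form of a theorem of Farrell~\cite{Far64} on testing the sign of a mean (see also~\cite{JMNB14}). We include a short proof for completeness.

\section{Proof ideas}
This section is informal. Put $B=\epsilon N$ and suppose that $\epsilon$ is given. Our goal is a test with $O(1/\epsilon^2)$ queries and constant error which may abstain, but does not do so when $\MOV(E)\gg B$. Repetition and halving $\epsilon$ then give Theorem~\ref{thm:main}.

\subsection{Proof ideas of Theorem~\ref{thm:old}}
De, Kar and Sanyal compare the number of districts that $W$ wins safely with the number that a rival wins or nearly wins. If ``nearly'' means within $\tau$ votes, then these numbers are needed only to accuracy about $B/\tau$. A smaller $\tau$ thus calls for more votes from fewer districts, and the total cost is about $1/\epsilon^2$ for every $\tau$. They also sample populous districts less often. We keep all these ideas. Their logarithmic factors come chiefly from trying every $\tau$, from making errors within districts rare, and from a union bound over the candidates.

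\subsection{Finding the scale}
A suitable $\tau$ is one at which overturning all districts decided by at most $\tau$ votes takes about $B$ votes in total. This total is needed only up to a constant factor, so it is cheap to estimate. The cost decreases geometrically in $\tau$, and one sample of size $O(1/\epsilon^2)$ covers all $\tau$ at once.

\subsection{Removing the bias}
Misjudging a constant fraction of the districts would spoil a count. We therefore consider an infinite sequence of ever better estimates of a district, and revise our current estimate only when a new one contradicts it. The tolerance for contradiction grows slightly at each step, so a revision can only be caused by a rare estimation failure. The limit is accurate with probability one. The debiasing method of McLeish~\cite{McL11} and Rhee and Glynn~\cite{RG15} then gives unbiased estimates of any bounded function of this limit, at constant overhead. No smoothness is required.

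\subsection{Handling arbitrarily many candidates}
Different rivals can need different scales, so we cannot spend $1/\epsilon^2$ queries on each. We spend $O(s/\epsilon^2)$ on a rival $C$ with vote share $s$, which is enough to compare $C$ with one other candidate in each sampled district. Finding the leader among many nearly tied candidates would cost an extra logarithmic factor. Instead we compare $C$ with a random member of the leading pack. This is misleading only when the pack shrinks noticeably near scale $\tau$. A pack can shrink only so often, and hence the corrections are cheap in total. Finally, as in the noisy computation of OR and maximum by Feige et al.~\cite{FRPU94}, we avoid a union bound by giving high confidence only to the estimates that matter.

\section{Organisation}
Section~\ref{sec:structure} contains the structural results and Section~\ref{sec:sampling} the sampling tools. Section~\ref{sec:constant} treats a constant number of candidates. Section~\ref{sec:many} develops the estimates needed for arbitrary $m$, and Section~\ref{sec:alg} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}.

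\section{Structural results}\label{sec:structure}
The \emph{score} $y_{C,d}$ is the number of votes of $C$ in district $d$, plus one if $C$ wins $d$. The extra point takes care of tie-breaking. Write $y_d=(y_{C,d})_{C\in\CC}$ and $Y_C=\sum_dy_{C,d}$. A district winner has at least one vote, so $Y_C$ is at most twice the total number of votes of $C$. Define the \emph{top score}, the \emph{deficit} and the \emph{lead} by
\[q_d=\max_Cy_{C,d},\qquad g_{C,d}=q_d-y_{C,d},\qquad \ell_{C,d}=\max\Big\{0,\ y_{C,d}-\max_{C'\ne C}y_{C',d}\Big\}.\]
These are integers in $[0,2n_d]$. The candidate $C$ wins $d$ if and only if $g_{C,d}=0$, and if and only if $\ell_{C,d}>0$. For a vector $x$ of non-negative integers indexed by $\DD$, put
\[A_x(b)=\max\Big\{|S|:S\subseteq\DD,\ \sum_{d\in S}x_d\le b\Big\},\qquad \nu_x(\tau)=|\{d:x_d\le\tau\}|,\qquad K_x(\tau)=\sum_{d:\,x_d\le\tau}x_d.\]
Let $\up_C(b)=A_{g_C}(b)$ and $\low_C(b)=k-A_{\ell_C}(b)$. The number of districts won by $C$ lies between $\low_C(b)$ and $\up_C(b)$.

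\begin{lemma}\label{lem:mov}
Let $b\ge0$.
\begin{enumerate}[label=(\roman*)]
\item If $\MOV(E)>2b$, then $\up_C(b)\le\low_W(b)-1$ and $\up_C(b)<k/2$ for all $C\ne W$.
\item If $\low_{W'}(b)>\up_C(b)$ for all $C\ne W'$, then $W'=W$ and $\MOV(E)>b/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We can make $C$ win $d$ by moving $g_{C,d}$ votes to $C$, or all the other votes if there are fewer. We can make $W$ lose $d$ by moving at most $\ell_{W,d}$ votes from $W$ to the runner-up. Let $S$ and $S'$ attain $A_{g_C}(b)$ and $A_{\ell_W}(b)$. Make $C$ win throughout $S$ and $W$ lose throughout $S'\setminus S$. This alters at most $2b$ votes, so $W$ is still ahead of $C$. Hence $|S|<k-|S\cup S'|$, which gives both claims.

(ii) If altering $h\ge1$ votes in $d$ makes $C$ its new winner, then $g_{C,d}\le2h+1\le3h$. Likewise, if it takes $d$ away from $W'$, then $\ell_{W',d}\le3h$. So after any alteration of at most $b/3$ votes, including the empty one, $C$ wins at most $\up_C(b)$ districts and $W'$ wins at least $\low_{W'}(b)$.
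\end{proof}

From now on we fix $\epsilon\in(0,1]$ and put $B=\epsilon N$ and $\kappa=50000$. A \emph{scale} is a number $2^i$ with $i\in\mathbb Z$.

\begin{definition}
Let $x$ be as above.
\begin{enumerate}[label=(\roman*)]
\item A \emph{good bound} for $x$ is a number $U$ with $A_x(B)\le U\le A_x(\kappa B)+\frac14$.
\item A \emph{count} for $x$ at scale $\tau$ is a number $F$ with $\nu_x(\tau)-5B/\tau\le F\le\nu_x(2\tau)+5B/\tau$.
\item A \emph{profile} of $x$ is a non-decreasing function $\widehat K$ on scales, equal to $0$ below $1$, such that for all scales $\theta$
\[\widehat K(\theta)\le16K_x(2\theta)+3B\qquad\text{and}\qquad K_x(\theta)\le3\widehat K(\theta)+5B.\]
\end{enumerate}
\end{definition}

The next lemma shows that, given a profile, one count is enough.

\begin{lemma}\label{lem:plan}
From a profile of $x$ one can either conclude that $k$ is a good bound, or compute a scale $\tau\ge1/4$ and a number $\Delta$ such that $F+\Delta$ is a good bound for every count $F$ at scale $\tau$. In the latter case, $\nu_x(2\tau)\le A_x(\kappa B)$.
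\end{lemma}
\begin{proof}
We drop the subscript $x$. If $\sum_{d\in S}x_d\le B$, then $|S|\le B/\tau+\sum_{d\in S}(1-x_d/\tau)$. Therefore, for all $\tau>0$,
\begin{equation}\label{eq:dual}
A(B)\le\nu(\tau)+(B-K(\tau))/\tau.
\end{equation}
If $\widehat K$ never exceeds $200B$, then $\sum_dx_d\le605B$ and $k$ is a good bound. Otherwise let $\theta\ge1$ be the least scale with $\widehat K(\theta)>200B$.

\textbf{Case 1:} $\widehat K(4\theta)\le16000B$. Take $\tau=2\theta$ and $\Delta=-5B/\tau$. Then $K(\tau)>11B$ and $K(2\tau)\le48005B$. By \eqref{eq:dual},
\[A(B)\le\nu(\tau)-10B/\tau\le F+\Delta\le\nu(2\tau)\le A(\kappa B).\]

\textbf{Case 2:} $\widehat K(4\theta)>16000B$. Take $\tau=\theta/4$ and $\Delta=6B/\tau$, and put $z=11B/\tau$. By \eqref{eq:dual}, $A(B)\le F+\Delta\le\nu(2\tau)+z$. We have $K(2\tau)\le605B$, so $\nu(2\tau)\le A(\kappa B)$. This finishes the proof if $z\le1/4$. Otherwise, since $K(32\tau)>999B$, more than $394B/(32\tau)>z$ districts have $2\tau<x_d\le32\tau$. Choose $\lceil z\rceil\le4z$ of them. Their values sum to at most $1408B$, and so $\nu(2\tau)+z\le A(2013B)\le A(\kappa B)$.
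\end{proof}

\section{Sampling inside and across districts}\label{sec:sampling}
We often use the following consequence of the Chernoff bound. If an estimate lies in a given interval (or box) with probability at least $0.9$, then the (coordinatewise) median of $O(\log\frac1\beta)$ independent copies does so with probability at least $1-\beta$.

\subsection{Estimates inside a district}
Fix a district with population $n$ and score vector $y$. Let $\eta>0$ be an \emph{accuracy} and $u\in[\eta,\infty]$ a \emph{cap}. We wish to estimate the \emph{target} $z=(\min\{y_C,u\})_{C\in S}$. Either $S=\CC$ (a \emph{complete} target) or $|S|\le2$ (a \emph{pair} target). In these two cases put, respectively,
\[Q=(n/\eta)^2\min\{1,\sqrt{u/n}\}\qquad\text{and}\qquad Q=(n/\eta)^2\min\{1,u/n\}.\]
A vector $X$ is \emph{accurate} if $\|X-z\|_\infty\le\eta$.

\begin{lemma}\label{lem:estimate}
For $\beta\in(0,1/2]$, one can compute with $O(Q\log\frac1\beta)$ queries a non-negative vector that is accurate with probability at least $1-\beta$. The choice of voters to query does not depend on which pair is the target.
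\end{lemma}
\begin{proof}
It suffices to achieve error $1/10$ with $O(Q)$ queries. If $\eta\ge2n$, return the zero vector. Otherwise $Q\ge\min\{(n/\eta)^2,n/\eta\}\ge1/4$. If $\eta<2$, then $Q\ge n/4$ and we query the whole district.

In the remaining case, scores and vote totals differ by at most $1\le\eta/2$. Let $p_C$ be the vote shares, $a=\min\{1,u/n\}$ and $\theta=\eta/(2n)\le a$. It is enough to estimate each $p'_C=\min\{p_C,a\}$ within $\theta$. Sample $M=\lceil100Q\rceil$ voters with replacement and truncate the empirical shares at $a$. The probability of failing for $C$ is at most $\Pr[|\mathrm{Bin}(M,p'_C)/M-p'_C|>\theta]$. For $p_C\le a$ this holds because truncation is a contraction. For $p_C>a$ it holds because only a downward deviation can cause failure.

For a pair, $M\ge25a/\theta^2$, and Chebyshev's inequality bounds the total failure probability by $2/25$. For a complete target, $M\ge25\sqrt a/\theta^2$. The fourth central moment of $\mathrm{Bin}(M,p)$ is at most $3M^2p^2+Mp$. Since $\sum_Cp'_C\le1$ and $\sum_C(p'_C)^2\le a$, the total failure probability is at most
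\[\frac{3a}{M^2\theta^4}+\frac1{M^3\theta^4}\le\frac3{625}+\frac{\theta^2}{25^3a^{3/2}}<\frac1{10}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:reading}
For every target and every $\beta\in(0,1/2]$ there are a random vector $X^*$ that is accurate with probability one, and a procedure that returns a real multiplier $w$ and a non-negative vector $X$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\E[wf(X)]=\E f(X^*)$ for every bounded function $f$;
\item $\E w^2\le4$;
\item $\Pr[X\text{ is inaccurate}]\le\beta$ and $\E[w^2\mathbf 1(X\text{ is inaccurate})]\le4\beta$;
\item the expected number of queries is $O(Q\log\frac1\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\ge1$, let $\hat z_j$ be independent estimates from Lemma~\ref{lem:estimate} with accuracy $\eta_j=\eta/(4j^2)$ and error probability $\beta8^{-j}$. Put $a_1=0$ and $a_{j+1}=a_j+\eta_j+\eta_{j+1}$. Define $X_1=\hat z_1$ and
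\[X_{j+1}=\begin{cases}X_j&\text{if }\|X_j-\hat z_{j+1}\|_\infty\le a_{j+1},\\ \hat z_{j+1}&\text{otherwise.}\end{cases}\]
We always have $\|X_j-\hat z_j\|_\infty\le a_j$. So if $\hat z_j$ and $\hat z_{j+1}$ both meet their accuracies, the triangle inequality gives $X_{j+1}=X_j$. Hence $\Pr[X_j\ne X_{j-1}]\le9\beta8^{-j}$ for $j\ge2$. Almost surely only finitely many estimates fail. Then $X_j$ is eventually equal to some vector $X^*$, and $\|X^*-z\|_\infty\le\lim_j(a_j+\eta_j)\le2\sum_j\eta_j<\eta$.

The procedure draws $I\ge1$ with $\Pr[I=j]=2^{-j}$ and computes $X_1,\dots,X_I$. If $I=1$, it returns $(2,X_1)$. If $I>1$ and $X_I=X_{I-1}$, it returns $(0,X_I)$. Otherwise it returns $(2^{I+1},X_I)$ or $(-2^{I+1},X_{I-1})$, each with probability $1/2$.

The event $I=1$ contributes $2$ to $\E w^2$. The event $I>1$ contributes at most $\sum_{j\ge2}2^{-j}4^{j+1}\cdot9\beta8^{-j}=3\beta$. This gives (ii). It also gives the second part of (iii), since $2\beta/8+3\beta\le4\beta$. If no estimate fails then $X=X_1$, which gives the first part. Next,
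\[\E[wf(X)]=\E f(X_1)+\sum_{j\ge2}\E[f(X_j)-f(X_{j-1})]=\E f(X^*)\]
by bounded convergence. Finally, $\hat z_j$ is computed with probability $2^{1-j}$ and takes $O(Qj^4(j+\log\frac1\beta))$ queries, which gives (iv).
\end{proof}

We call a use of Lemma~\ref{lem:reading} a \emph{reading} with error $\beta$. An \emph{experiment} is a randomised procedure in one district that makes at most five readings, chosen adaptively, and returns a number in $[-1,1]$. In its \emph{ideal run}, every reading returns $X^*$. In its \emph{real run}, every reading returns $X$, and the final result is multiplied by all the multipliers $w$.

By (i) and induction on the number of readings, \emph{the two runs have the same mean}. By (ii), the real run has second moment at most $4^5$. By (iii), the runs in which a specified reading of error $\beta$ is inaccurate contribute at most $4^5\beta$ to this second moment. Our algorithms only perform real runs.

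\subsection{Sums over districts}
Let $\pi_d=n_d/N$. At scale $\tau$, let $t_d=\tau/n_d$. The \emph{price} of an experiment in $d$ is $t_d^2$ times its expected number of queries. For example, an uncapped reading with accuracy $\tau/16$ and error $1/2$ has price $O(1)$.

Suppose that each district $d$ in some set has an experiment with real result $Z_d$ and price $c_d$. A \emph{survey at rate $\rho$} runs it independently a Poisson number of times with mean $\lambda_d=\rho\tau^2/(\pi_dB^2)$. It divides each result by $\lambda_d$ and returns the sum over all runs and districts.

\begin{lemma}\label{lem:survey}
A survey has mean $\sum_d\E Z_d$ and variance $(B/\tau)^2\rho^{-1}\sum_d\pi_d\E Z_d^2$. Its expected number of queries is $\rho\epsilon^{-2}\sum_d\pi_dc_d$.
\end{lemma}
\begin{proof}
The districts contribute independent compound Poisson variables, with means $\E Z_d$ and variances $\E Z_d^2/\lambda_d$. The expected number of queries in $d$ is $\lambda_dc_dn_d^2/\tau^2=\rho c_d\pi_d/\epsilon^2$.
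\end{proof}

\section{Algorithm for a constant number of candidates}\label{sec:constant}
A \emph{statistic} is a vector $x_d=\phi(y_d)$ of integers in $[0,2n_d]$, where $\phi$ is a known function with $|\phi(y)-\phi(y')|\le2\|y-y'\|_\infty$ for all real vectors $y,y'$. The vectors $q$, $g_C$ and $\ell_C$ are statistics. In this section we only need the case $s=1$ of the next lemma.

\begin{lemma}\label{lem:profile}
Let $s\in[\epsilon,1]$ and $\Lambda\ge1$. There is a sample of expected size $O(\Lambda\sqrt s/\epsilon^2)$ with the following property. Let $x$ be a statistic, and suppose that either $s=1$, or $x=g_C$ and $Y_C\le2sN$. Then from the sample one can compute a function that is a profile of $x$ with probability at least $1-2e^{-\Lambda}$. The sample does not depend on $x$.
\end{lemma}
\begin{proof}
Consider each district $d$ and each scale $\tau$ with $\max\{1,\epsilon n_d\}\le\tau\le4n_d$. Put $r=\tau/(\epsilon n_d)\ge1$ and $u=16s\tau/\epsilon$. Make a Poisson number of independent \emph{trials}, with mean $\Lambda\tau/B$. Each trial obtains from Lemma~\ref{lem:estimate} a complete estimate $X$ with accuracy $\tau/16$, cap $u$ and error $1/(4r^2)$. As $u/n_d=16sr$, the expected number of queries for the pair $(d,\tau)$ is
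\[O\Big(\frac{\Lambda\tau}B\cdot\frac{n_d^2}{\tau^2}\sqrt{sr}\,\log(2r)\Big)=O\Big(\frac{\Lambda\pi_d\sqrt s}{\epsilon^2}\cdot\frac{\log(2r)}{\sqrt r}\Big).\]
Summing over $\tau$ and $d$ gives the stated size.

Accept a trial if $\max_CX_C<u-\tau/16$ and $3\tau/8\le\phi(X)\le9\tau/8$. Let $\widehat K(\theta)$ be $B/\Lambda$ times the number of accepted trials with $\tau\le\theta$. Its mean is
\[\overline K(\theta)=\sum_d\sum_{\tau\le\theta}\tau\Pr[\text{a trial for }(d,\tau)\text{ is accepted}].\]

If an accurate trial is accepted, then $q_d<u$, so the cap has no effect and $\tau/4\le x_d\le5\tau/4$. The scales $\tau\le4x_d$ sum to at most $8x_d$. Inaccurate trials contribute at most $\sum_d\sum_\tau\epsilon n_d/(4r)\le B/2$. Thus $\overline K(\theta)\le8K_x(2\theta)+B$.

Conversely, for $x_d\ge1$ let $\tau_d$ be the least scale that is at least $x_d$. If $\tau_d\ge\epsilon n_d$ and $q_d\le8s\tau_d/\epsilon$, then every accurate trial for $(d,\tau_d)$ is accepted. The districts with $\tau_d<\epsilon n_d$ have $\sum x_d\le B$. If $s=1$, no other district has $q_d>8s\tau_d/\epsilon$. If $x=g_C$, such a district has $y_{C,d}\ge q_d-\tau_d>7sx_d/\epsilon$, so these districts have $\sum x_d\le\epsilon Y_C/(7s)\le B$. Thus $\overline K(\theta)\ge\frac34(K_x(\theta)-2B)$.

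The numbers of accepted trials at different scales are independent Poisson variables. By Fact~\ref{fact:poisson} in Appendix~\ref{app:facts}, with probability at least $1-2e^{-\Lambda}$ we have $\overline K(\theta)/2-B\le\widehat K(\theta)\le2\overline K(\theta)+B$ for all $\theta$. The two bounds on $\overline K$ then show that $\widehat K$ is a profile.
\end{proof}

\begin{lemma}\label{lem:one}
For any statistic, one can compute with $O(1/\epsilon^2)$ queries in expectation a number that is a good bound with probability at least $0.999$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:profile} with $s=1$ and $\Lambda=10$, and then Lemma~\ref{lem:plan}. It remains to find a count at the resulting scale $\tau$. In each district, take an uncapped complete reading $X$ with accuracy $\tau/16$ and error $1/2$, and return $\mathbf 1(\phi(X)\le3\tau/2)$. The ideal result is $1$ if $x_d\le\tau$, and it is $0$ if $x_d>2\tau$. So the means sum to a number between $\nu_x(\tau)$ and $\nu_x(2\tau)$. The price and the second moment are $O(1)$. By Lemma~\ref{lem:survey} and Chebyshev's inequality, a survey at a large constant rate is a count with probability at least $0.9999$.
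\end{proof}

For constant $m$ this already gives the test that we want. Compute good bounds $U(g_C)$ and $U(\ell_C)$ for all $C$, taking medians to reduce the error. Return $W'$ if $k-U(\ell_{W'})>U(g_C)$ for all $C\ne W'$, and abstain if there is no such $W'$. By Lemma~\ref{lem:mov}, only $W$ can be returned, and it is returned if $\MOV(E)>2\kappa B$. The expected cost is $O(m\log m/\epsilon^2)$.

\section{Estimates for arbitrarily many candidates}\label{sec:many}
In this section some candidates are \emph{listed}. Each listed $C$ has a known \emph{weight} $s_C\in[\epsilon,1]$, which is a power of two, and we assume that
\begin{equation}\label{eq:weights}
\sum_{C\text{ listed}}s_C\le4\qquad\text{and}\qquad Y_C\le2s_CN\quad\text{for all listed }C.
\end{equation}
Call a number $U$ \emph{right} for $C$ if $U\ge\up_C(B)$ and, in the case $\up_C(\kappa B)<k/2$, also $U\le\up_C(\kappa B)+\frac14$. The right numbers form an interval, which contains all good bounds for $g_C$.

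\begin{lemma}\label{lem:samplers}
Assume \eqref{eq:weights}. After a preprocessing stage with $O(1/\epsilon^2)$ queries in expectation, one can draw, for any listed $C$, independent samples of a random variable $U_C$ with $O(s_C/\epsilon^2)$ expected queries each. With probability at least $0.99$ over the preprocessing, $\Pr[U_C\text{ is right}]\ge0.9$ holds for all listed $C$.
\end{lemma}

The rest of the section proves this lemma. The \emph{class} of weight $s$ is the set of listed candidates with $s_C=s$. It has at most $4/s$ members. When $s$ is fixed we write
\[L=\log(2/s),\qquad\sigma=s^{1/4},\qquad\beta=s^2/2.\]
We can afford $O(s^{\gamma}L^{O(1)}/\epsilon^2)$ queries per class for any fixed $\gamma>0$, because this sums to $O(1/\epsilon^2)$ over the powers of two $s\le1$.

\subsection{Choosing the scales}
For each class, apply Lemma~\ref{lem:profile} with $\Lambda=O(L)$ large enough that each member $C$ receives a profile of $g_C$ except with probability $s/10^4$. This takes $O(\sqrt sL/\epsilon^2)$ expected queries. Then apply Lemma~\ref{lem:plan} to each profile.

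If that lemma declares $k$ a good bound, set $U_C=k$. Do the same if it returns a scale $\tau_C\ge2N/k$. This is right because at least $k/2$ districts have $n_d\le2N/k$, so that $\up_C(\kappa B)\ge\nu_{g_C}(2\tau_C)\ge k/2$. For every other listed $C$ we shall set $U_C=F_C+\Delta_C$, and we need $F_C$ to be a count for $g_C$ at scale $\tau_C$.

The members of a class that have the same scale form a \emph{group}. A class has at most $4/s$ groups.

\subsection{Three verdicts}
Fix a group $G$ with weight $s$ and scale $\tau$. Districts with $t_d>2$ have $g_{C,d}<\tau$, and we count them without any queries. We ignore the districts with $t_d<\epsilon$, of which there are at most $B/\tau$. The remaining districts are \emph{active}. An active district is
\begin{itemize}
\item \emph{small} if $t_d>\sigma$;
\item \emph{regular} if $\epsilon/s^2\le t_d\le s^2$;
\item \emph{borderline} otherwise.
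\end{itemize}
Fix an active district and drop the subscript $d$. We use the following readings, all of which are complete except the pair reading. The prices follow from Lemma~\ref{lem:reading}.
\begin{center}
\begin{tabular}{lllll}
reading&cap&accuracy&error&price\\\hline
null&$2\tau$&$\tau/16$&$1/2$&$O(\sqrt t)$\\
coarse&$\infty$&$\tau/s$&$\beta$&$O(s^2L)$\\
pair&$u$ (defined below)&$\tau/16$&$1/2$&$O(u/n)$\\
thin&$7\sigma n$&$\tau/16$&$\beta$&$O(\sqrt\sigma L)$\\
gate&$\infty$&$\max\{\tau,\sigma n\}/16$&$\beta$&$O(\min\{1,t^2/\sigma^2\}L)$\\
full&$\infty$&$\tau/16$&$1/2$&$O(1)$
\end{tabular}
\end{center}
The \emph{apparent deficit} of $C$ in a complete reading or estimate $X$ is $\max X-X_C$. For $C\in G$ we define three bits, each of which corrects the one before.

\paragraph{First verdict $Z^1_C$.}
In a small district, take the null reading $X$ and put $Z^1_C=\mathbf 1(\max X\le3\tau/2)$. In a borderline district, put $Z^1_C=0$. In a regular district, take the coarse reading $X$. Let the \emph{pack} $P$ be the set of members of the class with apparent deficit at most $4\tau/s$. If $C\notin P$, put $Z^1_C=0$. Otherwise choose $R\in P$ uniformly at random, and take the pair reading $X'$ of $\{C,R\}$ with cap
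\[u=\min\{\max X+\tau/s,\ 7\sigma n\}.\]
Put $Z^1_C=\mathbf 1(X'_R-X'_C\le3\tau/2)$.

\paragraph{Second verdict $Z^2_C$.}
In a small district, put $Z^2_C=Z^1_C$. In any other district take the thin reading. If the district is regular, say that $R$ is \emph{approved} when its apparent deficit in the thin reading is at most $\tau/4$, and put $Z^2_C=Z^1_C$ if $C\notin P$ or $R$ is approved. In all remaining cases, $Z^2_C=1$ exactly when the apparent deficit of $C$ in the thin reading is at most $3\tau/2$.

\paragraph{Third verdict $Z^3_C$.}
Say that $C$ is \emph{flagged} if its coordinate in the gate reading exceeds $\max\{\tau,\sigma n\}/8$. If $C$ is not flagged, put $Z^3_C=Z^2_C$. Otherwise $Z^3_C=1$ exactly when the apparent deficit of $C$ in the full reading is at most $3\tau/2$.

\medskip
If the coarse reading is accurate, then the pack satisfies
\begin{equation}\label{eq:pack}
\{C'\text{ in the class}:g_{C'}\le2\tau/s\}\subseteq P\subseteq\{C'\text{ in the class}:g_{C'}\le6\tau/s\}.
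\end{equation}

\begin{lemma}\label{lem:valid}
If all readings are accurate, then $Z^3_C=1$ when $g_C\le\tau$, and $Z^3_C=0$ when $g_C>2\tau$.
\end{lemma}
\begin{proof}
If $C$ is flagged, this holds because the full reading gives $g_C$ within $\tau/8$. So let $C$ be unflagged. Then $y_C\le\frac3{16}\max\{\tau,\sigma n\}$.

In a small district, $y_C\le3\tau/16$ and the null reading gives $\min\{q,2\tau\}$ within $\tau/16$. If $g_C\le\tau$, then $q\le19\tau/16$ and the verdict is $1$. If $g_C>2\tau$, then $q>2\tau$ and the verdict is $0$.

In any other district, $\tau\le\sigma n$ and $y_C\le\sigma n$. The apparent deficit of $C$ in the thin reading is within $\tau/8$ of $\min\{g_C,7\sigma n-y_C\}$, and $7\sigma n-y_C\ge6\tau$. So a verdict based on it is correct.

Two cases remain, both in a regular district. If $C\notin P$, then $g_C>2\tau$ by \eqref{eq:pack}, and the verdict $0$ is correct. Finally, let $C\in P$ and let $R$ be approved. Since $\tau\le s^2n$, we have $q\le y_C+6\tau/s\le7\sigma n$. Also $q\le\max X+\tau/s$. So neither the thin cap nor the pair cap has any effect. Approval gives $g_R\le3\tau/8$. As $X'_R-X'_C$ is within $\tau/8$ of $g_C-g_R$, it lies in $[g_C-\tau/2,\ g_C+\tau/8]$. Hence the verdict is correct.
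\end{proof}

Let $\E$ now refer to ideal runs, and split the sum of $\E Z^3_C$ over the active districts as
\begin{equation}\label{eq:split}
\sum_{\text{small}}\E Z^1_C+\sum_{\text{regular}}\E Z^1_C+\sum_{\text{active}}\E(Z^2_C-Z^1_C)+\sum_{\text{active}}\E(Z^3_C-Z^2_C).
\end{equation}
Suppose that we estimate each of the four sums within $B/\tau$ and add the number of districts with $t_d>2$. By Lemma~\ref{lem:valid}, the result $F_C$ is a count for $g_C$. We estimate the second sum afresh for each sample of $U_C$. We estimate the other three once, during preprocessing.

For the last two sums, one run serves the whole group. All members use the same complete readings and the same $R$. Their pair readings have the same parameters, so we perform them with the same sampled voters and the same index $I$ of Lemma~\ref{lem:reading}. Together these pair readings cost as much as one. The result for $C$ uses the multipliers of the complete readings and of its own pair reading. Seen from any one member, this is an experiment with at most five readings, each with the correct distribution.

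\subsection{The first verdict}
\begin{lemma}\label{lem:null}
With $O(1/\epsilon^2)$ expected queries and error probability $10^{-3}$, one can estimate the first sum in \eqref{eq:split} within $B/\tau$ for all groups of all classes simultaneously.
\end{lemma}
\begin{proof}
The verdict based on the null reading depends on $\tau$, but not on $C$ or $s$. For each scale $1/4\le\tau<2N/k$, put $T=k\tau/N$ and survey this verdict over all districts with $t_d\le2$, at rate $cT^{-1/4}$ for a large constant $c$. Order these districts by increasing population. For every $s$, the small districts form an initial segment. By Lemma~\ref{lem:survey} and Kolmogorov's inequality (Fact~\ref{fact:kolmogorov}), all partial sums are within $B/\tau$ of their means, except with probability $O(T^{1/4}/c)$. Since $\sum_d\pi_d\sqrt{t_d}\le(\sum_d\pi_dt_d)^{1/2}=\sqrt T$, the expected cost is $O(cT^{1/4}/\epsilon^2)$. Both bounds form geometric series over the scales, as $T<2$.
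\end{proof}

\begin{lemma}\label{lem:pair}
For each $C\in G$, with $O(s/\epsilon^2)$ expected queries and error probability $1/10$, one can estimate the second sum in \eqref{eq:split} within $B/\tau$.
\end{lemma}
\begin{proof}
Survey $Z^1_C$ over the regular districts at a large constant rate. The second moments are $O(1)$, so Chebyshev's inequality gives the accuracy. The pair reading is made only if $C\in P$. In that case, if the coarse reading is accurate, then
\[u\le X_C+5\tau/s\le y_C+6\tau/s\le y_C+6sn.\]
The coarse reading is inaccurate with probability at most $\beta$, and even then $u\le7n$. So the price is $O(s^2L+y_C/n+s)=O(y_C/n+s)$. Finally, $\sum_d\pi_dy_{C,d}/n_d=Y_C/N\le2s$.
\end{proof}

\subsection{The two corrections}
For a fixed class, let $J_d(z)$ be the number of its members with deficit at most $z$ in $d$. For every scale $\tau$ define
\[h_{d,\tau}=\min\Big\{1,\ 2\ln\frac{1+J_d(6\tau/s)}{1+J_d(\tau/8)}\Big\}\quad\text{if $d$ is regular at scale $\tau$.}\]
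Put $h_{d,\tau}=1$ if $d$ is borderline at scale $\tau$, and $h_{d,\tau}=0$ in all other cases. Let $\mu_\tau=\sum_d\pi_dh_{d,\tau}$. This quantity will control the variance of the first correction. We first show that it is small on average over the scales, and that we can find the scales where it is large.

\begin{lemma}\label{lem:census}
With $O(s^2L^2/\epsilon^2)$ queries one can compute numbers $\hat\mu_\tau\ge0$ that always satisfy $\sum_\tau\hat\mu_\tau=O(L^2)$. Except with probability $s/10^4$, they satisfy $\mu_\tau\le\hat\mu_\tau+s$ at the scale of every group of the class.
\end{lemma}
\begin{proof}
Draw $O(L/s^2)$ districts independently from the distribution $\pi$. In each, use Lemma~\ref{lem:estimate} to estimate $y_d$ with accuracy $\epsilon n_d/(32s^2)$, no cap and error $s/2$. This takes $O(s^4L/\epsilon^2)$ queries per district. Let $\widehat J_d(z)$ be the number of class members with apparent deficit at most $z$. Define $\hat h_{d,\tau}$ like $h_{d,\tau}$, with $\widehat J_d(7\tau/s)$ and $\widehat J_d(\tau/16)$ in place of $J_d(6\tau/s)$ and $J_d(\tau/8)$. Let $\hat\mu_\tau$ be the average of $\hat h_{d,\tau}$ over the drawn districts.

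If $d$ is regular at scale $\tau$ and its estimate is accurate, then all apparent deficits are within $\tau/16$ of the true ones. Hence $\hat h_{d,\tau}\ge h_{d,\tau}$, and so $\E\hat\mu_\tau\ge\mu_\tau-s/2$. Hoeffding's inequality and a union bound over at most $4/s$ scales give the last claim.

A district is borderline only if $\epsilon\le t_d<\epsilon/s^2$ or $s^2<t_d\le1$, which happens at $O(L)$ scales. The function $\psi(z)=\ln(1+\widehat J_d(z))$ is non-decreasing, with values in $[0,\ln(1+4/s)]$. By telescoping,
\[\sum_\tau\big(\psi(8\tau/s)-\psi(\tau/16)\big)\le\log(128/s)\ln(1+4/s)=O(L^2).\]
Thus $\sum_\tau\hat h_{d,\tau}=O(L^2)$ for every drawn district.
\end{proof}

\begin{lemma}\label{lem:second}
With $O(s^{1/8}L^4/\epsilon^2)$ expected queries for the whole class, one can estimate the third sum in \eqref{eq:split} for all its groups. If Lemma~\ref{lem:census} succeeds, then each member's estimate is within $B/\tau$, except with probability $s/10^4$.
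\end{lemma}
\begin{proof}
The experiment $Z^2_C-Z^1_C$ is zero in small districts. Elsewhere it uses only the coarse, pair and thin readings. As $u\le7\sigma n$, its price is $O(\sqrt\sigma L)$.

We claim that its real run has second moment $O(h_{d,\tau}+\beta)$. This is clear for a borderline district. In a regular district, the result is non-zero only if $C\in P$ and $R$ is not approved. Capping cannot increase a deficit, so an accurate thin reading approves $R$ whenever $g_R\le\tau/8$. Hence a non-zero result requires an inaccurate coarse reading, an inaccurate thin reading, or $g_R>\tau/8$. The first two events contribute $O(\beta)$. For the third, condition on an accurate coarse reading with $C\in P$, and put $a=J_d(\tau/8)$ and $b=J_d(6\tau/s)\ge1$. By \eqref{eq:pack},
\[\Pr[g_R>\tau/8]\le1-\frac ab\le2\Big(1-\frac{1+a}{1+b}\Big)\le2\ln\frac{1+b}{1+a}.\]
Together with Lemma~\ref{lem:reading}(ii), this proves the claim.

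For each group, run a survey at rate $c(\hat\mu_\tau+s)$ for a large constant $c$. Since $\mu_\tau+\beta\le2(\hat\mu_\tau+s)$, each member's estimate is within $B/\tau$ with probability at least $0.9$. Take the median of $O(L)$ such surveys. The rates of the at most $4/s$ groups sum to $O(L^2)$. So the expected cost is $O(L\cdot L^2\cdot\sqrt\sigma L/\epsilon^2)$.
\end{proof}

\begin{lemma}\label{lem:third}
With $O(\sqrt sL^3/\epsilon^2)$ expected queries for the whole class, one can estimate the fourth sum in \eqref{eq:split} for all its groups. Each member's estimate is within $B/\tau$, except with probability $s/10^4$.
\end{lemma}
\begin{proof}
To compute $Z^3_C-Z^2_C$, take the gate reading first. If no member of $G$ is flagged, return zero for all of them. Otherwise make the remaining readings, at price $O(L)$. An accurate gate reading flags $C$ only if $y_{C,d}>\sigma n_d/16$, and by Markov's inequality
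\begin{equation}\label{eq:flag}
\sum_d\pi_d\mathbf 1(y_{C,d}>\sigma n_d/16)\le\frac{16Y_C}{\sigma N}.
\end{equation}
The result for $C$ is zero unless $C$ is flagged. So the $\pi$-weighted sum of its second moments is $O(\beta+s/\sigma)=O(s/\sigma)$. Hence the median of $O(L)$ surveys at rate $cs/\sigma$, for a large constant $c$, has the required accuracy.

It remains to add up the $\pi$-weighted prices over the groups, which have distinct scales. In any one district, $\sum_{\tau:\,t_d\le2}\min\{1,t_d^2/\sigma^2\}=O(L)$, so the gate readings contribute $O(L^2)$. By \eqref{eq:flag} and $\sum_CY_C\le2N$, the other readings contribute $O(L)\cdot(4\beta/s+32/\sigma)$. The total is $O(L^2/\sigma)$. The expected cost is therefore $O(L\cdot\frac s\sigma\cdot\frac{L^2}\sigma\cdot\epsilon^{-2})=O(\sqrt sL^3/\epsilon^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:samplers}]
The preprocessing chooses the scales and then applies Lemmas~\ref{lem:null}, \ref{lem:census}, \ref{lem:second} and~\ref{lem:third}. Its expected cost, summed over the classes, is $O(1/\epsilon^2)$. By \eqref{eq:weights}, it fails with probability at most $10^{-3}+(4+2+4+4)/10^4<0.01$. If $U_C$ was not set to $k$, a sample of $U_C$ is obtained by one fresh application of Lemma~\ref{lem:pair}. When the preprocessing has succeeded, $F_C$ is a count with probability at least $0.9$. Then $U_C$ is right by Lemma~\ref{lem:plan}.
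\end{proof}

\section{Algorithm for arbitrarily many candidates}\label{sec:alg}
A \emph{grade-$j$ estimate} for $C$ is the median of $O(j)$ fresh samples of $U_C$. The constant is chosen so that, after successful preprocessing, the estimate is right except with probability $2^{-j}/1000$. Its expected cost is $O(js_C/\epsilon^2)$. Let $j_C=1+\log(1/s_C)$. Algorithm~\ref{alg:test} is our test. The output $\bot$ means that it abstains.

\begin{algorithm}[H]
\caption{The test, with parameter $\epsilon\in(0,1/8]$}\label{alg:test}
Throughout, return $\bot$ rather than exceed $c_0/\epsilon^2$ queries, where $c_0$ is a large absolute constant.
\begin{enumerate}
\item Query $\lceil1000/\epsilon^2\rceil$ uniformly random voters, and let $\hat p_C$ be the empirical vote shares. List $C$ if $\hat p_C\ge\epsilon$, and let $s_C$ be the least power of two that is at least $\min\{1,2\hat p_C\}$. If nobody is listed, return $\bot$.
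\item Run the preprocessing of Lemma~\ref{lem:samplers}.
\item Draw a grade-$1$ estimate for every listed candidate. Repeatedly take a candidate $C$ whose current estimate is largest. If that estimate has grade $j_C$, set $W'=C$ and go to step 4. Otherwise replace it by an estimate of the next grade.
\item Apply Lemma~\ref{lem:one} to $\ell_{W'}$, and let $a$ be $k$ minus the result. Apply it to $q$ with $5\epsilon$ in place of $\epsilon$, and call the result $U_0$.
\item For each listed $C\ne W'$, draw fresh estimates of grades $1,2,\dots,j_C$, stopping as soon as one is less than $a$. If this happens, $C$ is \emph{cleared}.
\item If $U_0<a$ and every listed $C\ne W'$ is cleared, return $W'$. Otherwise return $\bot$.
\end{enumerate}
\end{algorithm}

We analyse the run without the query limit, and account for the limit afterwards. By Chebyshev's inequality and a union bound, all $\hat p_C$ are within $\epsilon$ of the true shares, except with probability $10^{-3}$. In that case \eqref{eq:weights} holds, and every unlisted $C$ has $Y_C\le4B$. Let $\mathcal E$ be the event that this happens, that the preprocessing succeeds, and that both applications of Lemma~\ref{lem:one} in step 4 succeed (if that step is reached). Then $\Pr[\mathcal E]\ge0.98$, and on $\mathcal E$
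\begin{equation}\label{eq:sandwich}
\low_{W'}(\kappa B)-\tfrac14\le a\le\low_{W'}(B),\qquad A_q(5B)\le U_0\le A_q(5\kappa B)+\tfrac14.
\end{equation}

\begin{lemma}\label{lem:sound}
On every election, with probability at least $0.9$, either Algorithm~\ref{alg:test} returns $\bot$, or it returns $W$ and $\MOV(E)>B/3$.
\end{lemma}
\begin{proof}
Condition on an outcome of steps 1--4 in $\mathcal E$. If $\low_{W'}(B)>\up_C(B)$ for all $C\ne W'$, the claim follows from Lemma~\ref{lem:mov}(ii). Otherwise fix one $C\ne W'$ with $\up_C(B)\ge\low_{W'}(B)\ge a$.

Suppose that $C$ is unlisted. Then $q_d=g_{C,d}+y_{C,d}$ and $Y_C\le4B$ give $U_0\ge A_q(5B)\ge\up_C(B)\ge a$, and the output is $\bot$. Suppose instead that $C$ is listed. Then no right estimate clears it, so it is cleared with probability at most $\sum_j2^{-j}/1000=10^{-3}$. The query limit can only change an output to $\bot$.
\end{proof}

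\begin{lemma}\label{lem:complete}
If $\MOV(E)>10\kappa B$, then Algorithm~\ref{alg:test} returns $W$ with probability at least $0.9$.
\end{lemma}
\begin{proof}
Put $b=5\kappa B$ and $v=\low_W(b)$. By Lemma~\ref{lem:mov}(i), every $C\ne W$ has $\up_C(b)\le v-1$ and $\up_C(b)<k/2$. In particular $v\ge1$, so $Y_W\ge\sum_d\ell_{W,d}>b$. Hence the following hold on $\mathcal E$.
\begin{itemize}
\item The candidate $W$ is listed, and every right estimate for $W$ is at least $\up_W(B)\ge v$.
\item Every right estimate for a listed $C\ne W$ is at most $v-\frac34$.
\item $U_0\le v-\frac34$, by \eqref{eq:sandwich} and $A_q(b)\le\up_C(b)$ for any $C\ne W$.
\item If $W'=W$, then $a\ge v-\frac14$, by \eqref{eq:sandwich}.
\end{itemize}
Imagine that, after step 2, the estimates of all grades up to $j_C$ are generated in advance, separately for steps 3 and 5. Except with probability $10^{-3}+2\sum_C2^{-j_C}/1000\le0.005$, all the step-3 estimates for $W$ are right, and so are both grade-$j_C$ estimates for each listed $C\ne W$. Suppose so. In step 3, a rival can be on top only while its current estimate is not right. Thus $W'=W$. In step 5, every right estimate clears its candidate. So $W$ is returned.

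On these events, a rival's grade-$(j+1)$ estimate is drawn in either step only if its grade-$j$ estimate in that step is not right. Estimates of different grades are independent. So the estimates that can be drawn in steps 3 and 5 have expected total cost
\[O\Big(\frac{s_Wj_W^2}{\epsilon^2}+\sum_{C\ne W}\frac{s_C}{\epsilon^2}\sum_{j\ge1}j2^{-j}\Big)=O\Big(\frac1{\epsilon^2}\Big).\]
Given that step 1 succeeds, steps 1, 2 and 4 also have expected cost $O(1/\epsilon^2)$. By Markov's inequality, for large $c_0$ the query limit adds at most $0.01$ to the failure probability. The total failure probability is less than $0.1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:test} independently $O(\log\frac1{\delta'})$ times. Return a candidate if more than half of the runs return that candidate, and return $\bot$ otherwise. This amplified test satisfies each of Lemmas~\ref{lem:sound} and~\ref{lem:complete} with probability at least $1-\delta'$. For (ii), apply it once, with parameter $\epsilon/(11\kappa)$ and $\delta'=\delta$.

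For (i), apply it for $i=3,4,\dots$ with parameter $2^{-i}$ and $\delta'=\delta/i^2$. Stop at the first $i$ for which it returns a candidate, and output that candidate and the number $2^{-i}N$. Since $2\sum_{i\ge3}i^{-2}<1$, with probability at least $1-\delta$ both guarantees hold in all rounds. Suppose so, and let $i^*$ be the least $i\ge3$ with $\MOV(E)>10\kappa2^{-i}N$. The algorithm stops in a round $i\le i^*$ and outputs $W$. Moreover,
\[2^{-i}N/3<\MOV(E)\le20\kappa2^{-i}N,\]
where the upper bound follows from $i-1<i^*$ if $i>3$, and from $\MOV(E)\le N$ if $i=3$. Finally, $2^{i^*}=O(1/\epsilon)$, so the number of queries is
\[\sum_{i=3}^{i^*}O\Big(4^i\log\frac{i^2}\delta\Big)=O\Big(\frac1{\epsilon^2}\Big(\log\frac1\delta+\log\log\frac4\epsilon\Big)\Big).\qedhere\]
\end{proof}

\section{Conclusion and future research directions}
As a function of $\epsilon$ and $\delta$, predicting a district-based plurality election takes, up to an absolute constant, no more queries than predicting a two-candidate election in one district. This holds whether or not the margin is known.

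We have not tried to optimise the constants, and they are far too large for practical polling. In particular, our approximation factor for $\MOV(E)$ is large, and it would be interesting to find the cost of a $(1+\gamma)$-approximation. Our algorithm also uses more rounds of adaptivity than that of~\cite{DKS26}, and we do not know how many the optimal bound requires. Finally, Lemma~\ref{lem:reading} uses nothing about plurality beyond Lemma~\ref{lem:estimate}, so it may help with the question of~\cite{DKS26} about other voting rules.

\appendix
\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
We may assume that no voter is queried twice. Let $T$ be the number of queries. Take $N$ odd, and let $P_\theta$ denote probability when each voter independently chooses the first candidate with probability $\frac12+\theta$. Fix $h$ and $\epsilon\le1/8$. The following three statements hold for all large enough $N$.

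First, $P_0[T\le h]\le3\delta$. Indeed, given any $h$ answers, each candidate wins with probability $\frac12\pm o(1)$, while the algorithm errs with probability at most $\delta$ on every election.

Second, $P_{2\epsilon}[T\le Q(\epsilon)]\ge0.98$, because $\MOV(E)\ge\epsilon N$ with probability $1-o(1)$ under $P_{2\epsilon}$.

Third, if an event $\mathcal F$ is determined by the algorithm's coins and its first $h$ answers, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:change}
P_{2\epsilon}(\mathcal F)^2\le(1+16\epsilon^2)^hP_0(\mathcal F)\le e^{16\epsilon^2h}P_0(\mathcal F).
\end{equation}

Taking $\mathcal F=\{T\le Q(\epsilon)\}$ gives $0.96\le3\delta e^{16\epsilon^2Q(\epsilon)}$. Hence $Q(\epsilon)\ge\frac1{32\epsilon^2}\ln\frac1\delta$ for all $\epsilon\le1/8$.

Now let $\epsilon_i=2^{-i^2}$. Suppose that $Q(\epsilon_i)\le\frac{\ln i}{16\epsilon_i^2}$ for all $i\ge i_0\ge2$. The events
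\[\mathcal F_i=\Big\{\frac1{32\epsilon_i^2}<T\le\frac{\ln i}{16\epsilon_i^2}\Big\}\]
are pairwise disjoint. By \eqref{eq:change} and the first statement, $P_{2\epsilon_i}[T\le1/(32\epsilon_i^2)]\le(0.03\sqrt e)^{1/2}<0.23$. So $P_{2\epsilon_i}(\mathcal F_i)\ge3/4$, and \eqref{eq:change} gives $P_0(\mathcal F_i)\ge9/(16i)$. Choose $i_1$ with $\sum_{i=i_0}^{i_1}9/(16i)>1$, and then $N$ large enough for all $i\le i_1$. This contradicts disjointness.

Thus $Q(\epsilon_i)>\frac1{32\epsilon_i^2}\ln\log\frac1{\epsilon_i}$ for infinitely many $i$. Averaging the two lower bounds proves the theorem.\qed

\section{Additional preliminaries}\label{app:facts}
\begin{fact}\label{fact:poisson}
Let $\Pi$ be a Poisson process of rate $1$ and let $\Lambda>0$. With probability at least $1-2e^{-\Lambda}$, we have $a/2-\Lambda\le\Pi(a)\le2a+\Lambda$ for all $a\ge0$.
\end{fact}
\begin{proof}
The processes $\exp(\Pi(a)-(e-1)a)$ and $\exp((1-1/e)a-\Pi(a))$ are non-negative martingales with initial value $1$. By Doob's maximal inequality, each ever reaches $e^\Lambda$ with probability at most $e^{-\Lambda}$.
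\end{proof}

\begin{fact}[Kolmogorov's inequality]\label{fact:kolmogorov}
If $\xi_1,\dots,\xi_n$ are independent with mean zero and $z>0$, then $\Pr[\max_j|\xi_1+\dots+\xi_j|\ge z]\le z^{-2}\sum_i\E\xi_i^2$.
\end{fact}

\end{document}
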